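\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The global curve of positive solutions]{The positive solutions of the Schr\"odinger equation form a single curve in dimensions $N\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of all positive solutions $(\lambda,u)$ to
\[
-\Delta u+(V(|x|)+\lambda)u=K(|x|)g(u)
\]
in $\R^N$ or in a ball, when $V$ and $g(s)/s$ are non-decreasing and $K$ is non-increasing. No growth condition is imposed, and there may be several solutions for the same $\lambda$. We prove that, for $N\le3$, the pair $(\lambda,u)$ is determined by $\max u$. If no positive solution exists at the threshold frequency, then all positive solutions lie on one $C^1$ curve. Their Morse indices can be read from the mass--frequency diagram, and the masses of positive normalized solutions fill an interval. The restriction on the dimension is sharp: for every $N\ge4$ we construct an autonomous equation in the same class whose set of positive solutions is disconnected.

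\medskip
\noindent{\bf Key words:} Global branch, Schr\"odinger equation, Positive normalized solution, Comparison principle, Morse index.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35J61, 35B32, 35A02, 35B09, 35Q55.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global structure of the set of positive standing waves $\Phi(x,t)=e^{i\lambda t}u(x)$ of nonlinear Schr\"odinger equations. In the absence of external fields the profile solves
\begin{equation}\label{aut}
-\Delta u+\lambda u=g(u),\qquad u\in H^1(\R^N).
\end{equation}
One may fix the frequency $\lambda$, or leave it free and fix the conserved mass
\begin{equation}\label{mass}
\|u\|_2^2=a .
\end{equation}
For a Sobolev subcritical power $g(s)=s^p$, both problems are settled by Kwong's uniqueness theorem \cite{Kw} and scaling. The positive solutions form one explicit curve, along which the mass is a power of $\lambda$.

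For other nonlinearities, solutions to \eqref{aut}--\eqref{mass} have mostly been obtained by variational methods, see for instance \cite{CL,Je,So}. Jeanjean, Zhang and Zhong \cite{JZZ} introduced another approach. Using degree theory, they found a connected set $\widetilde\cS$ of positive solutions to \eqref{aut} which covers all $\lambda>0$, and they computed the limits of the mass at its two ends. For $N\ge2$ this argument does not show that $\widetilde\cS$ is a curve away from its ends, or that it contains every positive solution. This leaves a gap between existence and non-existence. For example, in the mixed case \cite[Theorem 1.2 (iv-1)]{JZZ} there are two solutions for $a$ below one constant and none for $a$ above a second constant.

The usual way to obtain a curve is to prove uniqueness and non-degeneracy at each frequency, as in \cite{JS,LRN,Luo,NTV,SZ}. This needs specific assumptions on the nonlinearity and, if there is one, on the potential \cite{ST,SW}. It cannot work in general. D\'avila, del Pino and Guerra \cite{DPG} showed that in $\R^3$ a sum of two subcritical focusing powers can give three positive solutions with the same frequency. This obstruction is pointed out in \cite[Remark 6.5]{JZZ}.

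We show that in the physical dimensions the solution set is a curve whether or not uniqueness holds. The curve is parametrized by the height $\max u$. The method allows potentials and bounded domains, so we consider
\begin{equation}\label{eq}
-\Delta u+(V(|x|)+\lambda)u=K(|x|)g(u)\quad\text{in }\Omega=\{x\in\R^N:|x|<R\},\qquad 0<R\le\infty .
\end{equation}
Let $X$ be the space of radial $u\in H^1_0(\Omega)$ with $\int_\Omega|V|u^2<\infty$. Let $A$ be the operator $-\Delta+V$ with form domain $X$, and let $\lambda_0=-\inf\sigma(A)$. We study
\[
\cS=\big\{(\lambda,u):\ \lambda>\lambda_0,\ u\in X\text{ is a positive classical solution to \eqref{eq}}\big\}.
\]
Equation \eqref{aut} is the case $R=\infty$, $V=0$, $K=1$, in which $\lambda_0=0$. Our hypotheses are taken from the following list.
\begin{itemize}
\item[(V)] $V,K\in C^1([0,\infty))$, $V'\ge0$, $K>0$ and $K'\le0$.
\item[(G1)] $g\in C^1([0,\infty))$, $g(0)=g'(0)=0$, and $g(s)>0$ for $s>0$.
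\item[(G2)] For some $\alpha,\beta\in(2,2^*)$ and $\mu_1,\mu_2>0$,
\[
\lim_{s\to0^+}\frac{g'(s)}{s^{\alpha-2}}=\mu_1(\alpha-1),\qquad \lim_{s\to\infty}\frac{g'(s)}{s^{\beta-2}}=\mu_2(\beta-1).
\]
Here $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise.
\item[(G3)] For $\lambda=\lambda_0$, equation \eqref{eq} has no radial classical solution which is positive in $\Omega$. No boundary condition is imposed here.
\item[(G4)] $g(s)/s$ is non-decreasing on $(0,\infty)$.
\end{itemize}

\begin{remark}\label{rem}
\begin{itemize}
\item[(i)] For \eqref{aut}, conditions (G1)--(G3) are those of \cite{J ZZ}. The one we add is the Nehari condition (G4). It holds for every sum of focusing powers, and for the usual saturable and exponential nonlinearities.
\item[(ii)] Condition (G3) is automatic when $-\lambda_0$ is an eigenvalue of $A$, see Lemma \ref{eig}. This covers all balls and all potentials tending to $+\infty$.
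\item[(iii)] Radial symmetry is not a restriction. By \cite{GNN,LN}, a positive solution with $\lambda>\lambda_0$ which vanishes on $\partial\Omega$, or at infinity, is radial, after a translation if the problem is translation invariant. Also, for $N\le3$ equation \eqref{aut} has no positive solution with $\lambda\le0$, since a positive superharmonic function is then not in $L^2(\R^N)$.
\end{itemize}
\end{remark}

The central theorem of the paper does not use (G2), so $g$ may have any growth.

\begin{theorem}\label{main}
Let $1\le N\le3$ and assume (V), (G1) and (G4). Set $\cH=\{u(0):(\lambda,u)\in\cS\}$.
\begin{itemize}
\item[(i)] {\bf(uniqueness at fixed height)} For each $h\in\cH$ there is only one pair $(\lambda(h),u_h)\in\cS$ with $u_h(0)=h$.
\item[(ii)] {\bf(regularity)} The set $\cH$ is open, and $h\mapsto(\lambda(h),u_h)$ is of class $C^1$ with values in $\R\times(X\cap L^\infty)$.
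\item[(iii)] {\bf(existence)} A number $h>0$ belongs to $\cH$ if and only if the radial solution to \eqref{eq} with $\lambda=\lambda_0$ and $u(0)=h$ has a zero in $\Omega$. In particular, under (G3),
\[
\cS=\{(\lambda(h),u_h):0<h<\infty\}.
\]
\end{itemize}
\end{theorem}

Thus, under (G1)--(G4) and for $N\le3$, the continuum $\widetilde\cS$ of \cite{JZZ} is a $C^1$ curve and equals $\cS$. In particular the three solutions of \cite{DPG} lie on it. In a ball or in a radial trap, the branch of positive solutions issued from the first eigenvalue \cite{Ra} has no secondary bifurcation, and there is no other positive solution.

Write $M(h)=\|u_h\|_2^2$. The plane curve $h\mapsto(\lambda(h),M(h))$ determines how the Morse indices vary. Let $i(h)$ be the Morse index of $L_h=A+\lambda(h)-Kg'(u_h)$ on $X$. Let $i_c(h)$ be the index of the same quadratic form on $\{y\in X:\int_\Omega u_hy=0\}$.

\begin{theorem}\label{index}
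Let $1\le N\le3$ and assume (V), (G1), (G3) and (G4). Then $(\lambda'(h),M'(h))\neq(0,0)$ for all $h>0$. The operator $L_h$ is degenerate exactly when $\lambda'(h)=0$, and the constrained form is degenerate exactly when $M'(h)=0$. There is a continuous determination $\omega(h)$ of the angle from the $\lambda$-axis to the tangent line of the curve $(\lambda,M)$ such that
\[
i(h)=\Big\lceil\frac12-\frac{\omega(h)}\pi\Big\rceil\ \text{ if }\lambda'(h)\ne0,\qquad
i_c(h)=\Big\lceil-\frac{\omega(h)}\pi\Big\rceil\ \text{ if }M'(h)\ne0 .
\]
\end{theorem}

Rules of this kind go back to Poincar\'e, see \cite{Ma}. The new point is that here the rule applies to all positive solutions, with no genericity assumption. Recall that $i_c(h)=0$ together with $M'(h)\ne0$ is the spectral condition for orbital stability in \cite{GSS}.

Next we close the gaps in \cite[Theorem 1.2]{JZZ}, for $N\le3$ and under (G4). Let $Q_*$ be the positive radial $H^1$ solution to $-\Delta Q_*+Q_*=Q_*^{1+4/N}$. Under (G2) put
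\[
a_0=\begin{cases}0&\alpha<2+\frac4N,\\ \mu_1^{-N/2}\|Q_*\|_2^2&\alpha=2+\frac4N,\\ \infty&\alpha>2+\frac4N,\end{cases}
\qquad
a_\infty=\begin{cases}\infty&\beta<2+\frac4N,\\ \mu_2^{-N/2}\|Q_*\|_2^2&\beta=2+\frac4N,\\ 0&\beta>2+\frac4N.\end{cases}
\]
Solutions are counted up to translations.

\begin{theorem}\label{normalized}
Let $1\le N\le3$ and assume (G1)--(G4). The masses $a$ for which \eqref{aut}--\eqref{mass} has a positive solution form an interval. Let $\underline a\le\overline a$ be its endpoints in $[0,\infty]$.
\begin{itemize}
\item[(i)] Both $a_0$ and $a_\infty$ lie in $[\underline a,\overline a]$. An endpoint which differs from $a_0$ and $a_\infty$ belongs to the interval. There are at least two positive solutions for every $a\in(\underline a,\overline a)$ outside the closed interval bounded by $a_0$ and $a_\infty$.
\item[(ii)] {\bf(mixed cases)} If $\alpha<2+\frac4N<\beta$, there is $a^*\in(0,\infty)$ with at least two positive solutions for $a<a^*$, at least one for $a=a^*$ and none for $a>a^*$. If $\beta<2+\frac4N<\alpha$, the same holds with the inequalities for $a$ reversed.
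\item[(iii)] For $a$ outside a closed set of measure zero there are finitely many positive solutions, and the constrained form is non-degenerate at each of them.
\end{itemize}
\end{theorem}

We do not determine the exact number of solutions, which depends on finer properties of $g$. See \cite{Luo,SZ} for recent results on two powers. Our last theorem shows that the picture changes in dimension four.

\begin{theorem}\label{counter}
For every $N\ge4$ there is a nonlinearity $g$ such that \eqref{aut} satisfies (G1)--(G4) and has the following properties.
\begin{itemize}
\item[(i)] Two positive solutions with different frequencies have the same height.
\item[(ii)] The set $\cS$ has a non-empty open and closed subset whose frequencies lie in a compact subset of $(0,\infty)$. Hence $\cS$ is disconnected and $\widetilde\cS\ne\cS$.
\end{itemize}
\end{theorem}

For the problem $-\Delta u=\lambda f(u)$ in a ball, it is classical that the height is a global parameter, because a dilation removes $\lambda$, see \cite{Da,Ko}. Holzmann and Kielh\"ofer \cite{HK} obtained a related result in symmetric planar domains. No scaling removes $\lambda$ from \eqref{eq}, and Theorem \ref{counter} shows that a proof has to use the dimension.

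We now outline the arguments.

Section \ref{s2} contains elementary facts on the radial initial value problem.

Section \ref{s3} contains the main estimate. We differentiate the solution of the initial value problem with respect to $\lambda$, keeping the height fixed. Although the linearized operator may have a large Morse index, this derivative $z$ stays positive as long as $u$ is positive and decreasing. The reason is that a Wronskian with $u$ bounds $z$ from above, and for $N\le3$ this upper bound is just good enough to make the Wronskian with $-u'$ positive. Such Wronskians, and the comparison of solutions through their inverse functions, are standard in the uniqueness theory at fixed frequency \cite{Kw,PS,ST}.

Theorems \ref{main} and \ref{index} are deduced in Sections \ref{s4} and \ref{s5}.

In Section \ref{s6} we prove Theorem \ref{counter}. The solutions there consist of a narrow peak on top of a broad profile. For $N\ge4$, changing $\lambda$ inside the peak can move the broad profile by an amount of order one. Nonlinearities with widely separated scales have been used before to produce non-uniqueness at fixed frequency, see \cite{CGH,DPG}.

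Theorem \ref{normalized} is proved in Section \ref{s7}.

Radial functions are written as functions of $r=|x|$. We put $g(s)=0$ for $s<0$ and $G(s)=\int_0^sg$. The letters $c,C$ denote positive constants.

\section{Preliminaries}\label{s2}

In this section $N\ge1$ is arbitrary and (V), (G1), (G4) are assumed. For $h>0$ and $\lambda\in\R$, let $u=u(\cdot\,;h,\lambda)$ be the solution to
\begin{equation}\label{ivp}
u''+\frac{N-1}ru'=(V+\lambda)u-Kg(u),\qquad u(0)=h,\quad u'(0)=0 .
\end{equation}
It depends in a $C^1$ way on $(h,\lambda)$. Since $g\ge0$, it cannot blow up while it is positive. Let $\rho(h,\lambda)\in(0,\infty]$ be its first zero. Zeros are simple, so $\rho$ is continuous with values in $(0,\infty]$. The energy
\[
E=\tfrac12u'^2+KG(u)-\tfrac12(V+\lambda)u^2
\]
satisfies $E'=-\frac{N-1}ru'^2+K'G(u)-\frac12V'u^2\le0$. By (G1) and (G4),
\begin{equation}\label{G}
2G(s)<sg(s)\le s^2g'(s)\qquad\text{for }s>0.
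\end{equation}

\begin{lemma}\label{shoot}
Let $u=u(\cdot\,;h,\lambda)$.
\begin{itemize}
\item[(i)] If $\rho(h,\lambda)<\infty$ or $(\lambda,u)\in\cS$, then $u''(0)<0$ and $u'<0$ on $(0,\rho(h,\lambda))$.
\item[(ii)] If $R=\infty$ and $(\lambda,u)\in\cS$, then $u\le Ce^{-cr}$.
\item[(iii)] Let $R=\infty$, $\lambda>\lambda_0$ and $\rho(h,\lambda)=\infty$. If $\rho(h,\lambda_n)<\infty$ for some sequence $\lambda_n\to\lambda$, then $(\lambda,u)\in\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
In all three situations $E\ge0$ on $[0,\rho)$. If $\rho<\infty$, this follows from $E(\rho)>0$. If $R=\infty$ and $u\in X$, it holds because the non-increasing function $E$ is bounded below by an integrable function. In (iii) it follows by passing to the limit.

At a critical point of $u$ in $[0,\rho)$, the inequality $E\ge0$ and \eqref{G} give $(V+\lambda)u<Kg(u)$, so $u''<0$. Hence $r=0$ is the only critical point. This proves (i), and shows that $u$ also decreases in (iii).

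In (ii) and (iii), let $\ell$, $V_\infty$, $K_\infty$ be the limits of $u$, $V$, $K$ at infinity. Since $\inf\sigma(A)\le V_\infty$, we have $V_\infty+\lambda>0$. Suppose that $\ell>0$. Using $E\ge0$ along a sequence on which $u'\to0$, we get
\[
(V_\infty+\lambda)\ell^2\le2K_\infty G(\ell).
\]
Thus $V_\infty<\infty$ and $K_\infty>0$, and by \eqref{G} the function $\Delta u$ has a negative limit. This is impossible for a positive function. So $\ell=0$, and for large $r$ we have $u''\ge\Delta u\ge c^2u$. The exponential bound follows. Finally, multiply \eqref{ivp} by $r^{N-1}u$ and integrate. Since $uu'\le0$, this gives $u\in X$.
\end{proof}

\begin{lemma}\label{eig}
If $-\lambda_0$ is an eigenvalue of $A$, then (G3) holds.
\end{lemma}

\begin{proof}
Let $u>0$ solve \eqref{eq} with $\lambda=\lambda_0$. For $\varphi\in C_c^\infty(\Omega)$, testing with $\varphi^2/u$ gives
\[
\int_\Omega|\nabla\varphi|^2+(V+\lambda_0)\varphi^2\ge\int_\Omega K\frac{g(u)}u\varphi^2 .
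\]
By density and Fatou's lemma this extends to the first eigenfunction. For that function the left side is zero and the right side is positive.
\end{proof}

For later use we record three known facts.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] (\cite[Lemma 3.1 (i)]{JZZ}) Under (G1)--(G2), the positive solutions to \eqref{aut} with $\lambda$ in a bounded subset of $(0,\infty)$ are uniformly bounded.
\item[(ii)] (\cite[Theorem 1.3]{JZZ}) Under (G1)--(G3), let $(\lambda_n,u_n)$ be positive solutions to \eqref{aut}. Then $\|u_n\|_2^2\to a_0$ if $\lambda_n\to0^+$, and $\|u_n\|_2^2\to a_\infty$ if $\lambda_n\to\infty$.
\item[(iii)] (\cite[Theorem 8.4]{QS}) If $N\ge3$ and $1<q\le\frac N{N-2}$, the inequality $-\Delta u\ge cu^q$ has no positive classical solution in $\R^N$.
\end{itemize}
\end{proposition}

\section{A comparison principle with respect to the frequency}\label{s3}

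In Sections \ref{s3}--\ref{s5} we assume $1\le N\le3$, (V), (G1) and (G4). For $u=u(\cdot\,;h,\lambda)$ set
\[
z=\partial_\lambda u,\qquad \phi=-u',\qquad L=-\Delta+V+\lambda-Kg'(u).
\]
From \eqref{ivp} and its derivatives with respect to $\lambda$ and $r$,
\begin{equation}\label{three}
Lz=-u,\qquad Lu=-K\big(ug'(u)-g(u)\big),\qquad L\phi=-\frac{N-1}{r^2}\phi+V'u-K'g(u).
\end{equation}
Moreover $z=\frac h{2N}r^2+o(r^2)$ as $r\to0$. For radial functions $y_1,y_2$ we shall use the identity
\begin{equation}\label{wr}
\big(r^{N-1}(y_1y_2'-y_1'y_2)\big)'=r^{N-1}(y_2Ly_1-y_1Ly_2).
\end{equation}

\begin{proposition}\label{key}
Suppose that $u>0$ and $u'<0$ on $(0,r_0)$, where $r_0\le\infty$. Then $z/\phi$ is positive and increasing on $(0,r_0)$. More precisely, on this interval
\begin{equation}\label{W}
W(r):=r^{N-1}(\phi z'-\phi'z)\ \ge\ \frac1{2r}\int_0^r\big(u(t)^2-u(r)^2\big)t^{N-1}dt .
\end{equation}
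\end{proposition}

\begin{proof}
Let $(0,r_1)\subset(0,r_0)$ be the maximal initial interval on which $z>0$. It is enough to prove \eqref{W} on $(0,r_1)$. Indeed $W=r^{N-1}\phi^2(z/\phi)'$, so $z/\phi$ then increases on $(0,r_1)$, which forces $r_1=r_0$.

Fix $r\in(0,r_1)$, and for $0\le t\le r$ put
\[
\delta(t)=u(t)^2-u(r)^2=2\int_t^ru\phi\,d\tau,\qquad m(t)=\int_0^tu(\tau)^2\tau^{N-1}d\tau .
\]

\emph{Step 1: an upper bound for $z$.} By \eqref{G} we have $Lu\le0$. Since $z>0$, \eqref{three} and \eqref{wr} give
\[
\big(t^{N-1}u^2(z/u)'\big)'=t^{N-1}(zLu+u^2)\le t^{N-1}u^2 .
\]
Integrating twice and using $z(0)=z'(0)=0$, we obtain
\begin{equation}\label{upper}
\frac{z(t)}{u(t)}\le\int_0^t\frac{m(\tau)}{\tau^{N-1}u(\tau)^2}\,d\tau .
\end{equation}

\emph{Step 2: a lower bound for $W$.} We have $W(0)=0$, and $(V'u-K'g(u))z\ge0$ by (V). So \eqref{three} and \eqref{wr} give
\begin{equation}\label{lower}
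W(r)\ge\int_0^ru\phi\,t^{N-1}dt-(N-1)\int_0^rz\phi\,t^{N-3}dt .
\end{equation}
If $N=1$, the right side is $\delta(0)/2$, and \eqref{W} follows because $\delta$ decreases. Let $N=2$ or $3$. An integration by parts shows that
\begin{equation}\label{first}
\int_0^ru\phi\,t^{N-1}dt=\frac{N-1}2\int_0^r\delta(t)\,t^{N-2}dt .
\end{equation}
By \eqref{upper} and Fubini's theorem,
\[
\int_0^rz\phi\,t^{N-3}dt\le\int_0^r\frac{m(\tau)}{\tau^{N-1}u(\tau)^2}\Big(\int_\tau^ru\phi\,t^{N-3}dt\Big)d\tau
\le\frac12\int_0^r\frac{m(\tau)\delta(\tau)}{u(\tau)^2}\,\frac{d\tau}{\tau^2}.
\]
The last inequality uses $t^{N-3}\le\tau^{N-3}$ for $t\ge\tau$, and this is where $N\le3$ is needed. Since $\delta/u^2=1-u(r)^2/u^2$ decreases,
\[
\frac{m(\tau)\delta(\tau)}{u(\tau)^2}\le\int_0^\tau\delta(t)\,t^{N-1}dt .
\]
A second application of Fubini's theorem now yields
\begin{equation}\label{second}
\int_0^rz\phi\,t^{N-3}dt\le\frac12\int_0^r\delta(t)\,t^{N-1}\Big(\frac1t-\frac1r\Big)dt .
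\end{equation}
When \eqref{first} and \eqref{second} are inserted in \eqref{lower}, the integrals of $\delta(t)t^{N-2}$ cancel. We are left with
\[
W(r)\ge\frac{N-1}{2r}\int_0^r\delta(t)\,t^{N-1}dt,
\]
which implies \eqref{W}.
\end{proof}

We now integrate this information with respect to $\lambda$.

\begin{lemma}\label{cross}
Let $(\bar\lambda,\bar u)\in\cS$ and $h=\bar u(0)$. Then $\rho(h,\lambda)<R$ for every $\lambda<\bar\lambda$.
\end{lemma}

\begin{proof}
Take $s_0=0$ if $R<\infty$, and any $s_0\in(0,h)$ if $R=\infty$. Let $J$ be the set of $\lambda\le\bar\lambda$ such that $u(\cdot\,;h,\lambda)$ takes the value $s_0$ at some radius $r_*$, with $u'<0$ on $(0,r_*]$. By Lemma \ref{shoot}, $\bar\lambda\in J$. Also $u''(0)\le\bar u''(0)<0$ for all $\lambda\le\bar\lambda$, so $J$ is open in $(-\infty,\bar\lambda]$.

For $\lambda\in J$ and $s\in[s_0,h)$, let $r(s,\lambda)$ be the first radius at which $u=s$. Let $p(s,\lambda)$ be the value of $\phi$ there. By implicit differentiation and Proposition \ref{key},
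\begin{equation}\label{level}
\partial_\lambda r=\frac z\phi>0,\qquad
\partial_\lambda(p^2)=-\frac{2W}{r^{N-1}}\le-\frac1{r^N}\int_0^r\big(u(t)^2-s^2\big)t^{N-1}dt .
\end{equation}
Suppose that $(\lambda_1,\bar\lambda]\subset J$. For $\lambda$ in this interval, \eqref{level} gives
\[
r(s,\lambda)\le r(s,\bar\lambda),\qquad p(s,\lambda)\ge p(s,\bar\lambda)>0\qquad\text{for }s_0\le s<h .
\]
These bounds pass to the limit as $\lambda\downarrow\lambda_1$. Together with $u''(0)<0$ they show that $\lambda_1\in J$. Hence $J=(-\infty,\bar\lambda]$.

If $R<\infty$, we conclude that $\rho(h,\lambda)=r(0,\lambda)<r(0,\bar\lambda)=R$.

If $R=\infty$, then \eqref{level} holds for all $s\in(0,h)$ and $\lambda\le\bar\lambda$. Fix $\lambda_1<\bar\lambda$, and let $\lambda\in[\lambda_1,\bar\lambda]$ and $s\le h/2$. We have $u\ge3h/4$ on a fixed neighborhood of $0$, so the integral in \eqref{level} is bounded below by a positive constant. By Lemma \ref{shoot}-(ii), $r(s,\lambda)\le r(s,\bar\lambda)\le C\log(h/s)$. Integrating \eqref{level} over $[\lambda_1,\bar\lambda]$ gives
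\[
p(s,\lambda_1)^2\ge c\,\big(\log(h/s)\big)^{-N}.
\]
Therefore $\rho(h,\lambda_1)=r(h/2,\lambda_1)+\int_0^{h/2}p(s,\lambda_1)^{-1}ds<\infty$.
\end{proof}

\section{The global curve of positive solutions}\label{s4}

Let $D\subset X$ be the domain of $A$ with its graph norm. For $\mu\ge1-V(0)$ we have
\[
|(A+\mu)^{-1}f|\le(-\Delta_{\R^N}+1)^{-1}|f| .
\]
Since $N\le3$, it follows that $D$ embeds in the space of bounded continuous functions. Thus
\[
\mathcal F:\R\times D\to L^2_{rad}(\Omega)\times\R,\qquad \mathcal F(\lambda,u)=\big((A+\lambda)u-Kg(u),\,u(0)\big)
\]
is of class $C^1$. If $(\lambda,u)\in\cS$, then $u$ is bounded by Lemma \ref{shoot}. So $Kg(u)\in L^2$ and $u\in D$.

\begin{lemma}\label{iso}
At every $(\lambda,u)\in\cS$, the derivative
\[
\mathcal F'(\lambda,u):(\nu,y)\mapsto\big(Ly+\nu u,\,y(0)\big)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The operator $A+\lambda$ is invertible. The function $Kg'(u)$ is bounded, and it tends to zero at infinity if $R=\infty$. So multiplication by it is compact from $D$ to $L^2$, and $\mathcal F'(\lambda,u)$ is Fredholm of index zero.

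Let $(\nu,y)$ be in its kernel. By uniqueness for the radial initial value problem, $y=\nu z$. It remains to check that $z\notin X$. If $R<\infty$, Proposition \ref{key} gives $z(R)>0$. If $R=\infty$, then \eqref{W} gives $W\ge c/r$ for $r\ge1$. On the other hand, by \eqref{ivp},
\[
|W|\le Cr^{N-1}\big(|u'||z'|+|u'||z|+(1+|V|)u|z|\big)\qquad\text{for }r\ge1 .
\]
If $z$ were in $X$, the right side would be integrable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Every $(\lambda,u)\in\cS$ with $u(0)=h$ satisfies $\rho(h,\lambda)=R$. By Lemma \ref{cross}, two such pairs cannot have different frequencies. The pair $(h,\lambda)$ then determines $u$ through \eqref{ivp}.

(ii) Let $h_0\in\cH$. By Lemma \ref{iso} and the inverse function theorem, the equation $\mathcal F(\lambda,u)=(0,h)$ has a $C^1$ family of solutions through $(\lambda(h_0),u_{h_0})$, defined for $h$ near $h_0$. They satisfy $\lambda>\lambda_0$, so
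\[
u=(A+\lambda)^{-1}Kg(u)\ge0 .
\]
As $u(0)>0$, the strong maximum principle gives $u>0$. Thus these solutions belong to $\cS$, and by (i) they coincide with $(\lambda(h),u_h)$.

(iii) If $h\in\cH$, then $\rho(h,\lambda_0)<R$ by Lemma \ref{cross}. Conversely, suppose that $\rho(h,\lambda_0)<R$. For large $\lambda$ we have $u''(0)>0$, so $\rho(h,\lambda)=\infty$ by Lemma \ref{shoot}-(i). By continuity there is a smallest $\lambda>\lambda_0$ with $\rho(h,\lambda)=R$. The corresponding solution belongs to $\cS$. This is clear if $R<\infty$, and it follows from Lemma \ref{shoot}-(iii) if $R=\infty$.
\end{proof}

\section{Morse indices along the curve}\label{s5}

\begin{proof}[Proof of Theorem \ref{index}]
Let $v=\partial_hu_h$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. Then
\[
L_hv=-\lambda'u_h,\qquad v(0)=1,\qquad M'=2\langle u_h,v\rangle .
\]
By Lemma \ref{iso}, the solutions $(\nu,y)\in\R\times D$ to $L_hy=-\nu u_h$ are exactly the multiples of $(\lambda',v)$. So $L_h$ has a kernel if and only if $\lambda'=0$. The kernel of the constrained form consists of those $y$ which are also orthogonal to $u_h$. It is therefore non-trivial if and only if $M'=0$.

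If $\lambda'=M'=0$, then $v$ is orthogonal to $L_hy+\nu u_h$ for all $(\nu,y)$. This contradicts the surjectivity in Lemma \ref{iso}. Hence the open sets $O_1=\{\lambda'\ne0\}$ and $O_2=\{M'\ne0\}$ cover $(0,\infty)$.

The essential spectrum of $L_h$ is positive. The operator $L_h-A$ is bounded and depends continuously on $h$, and so does $u_h\in X$. Thus both indices are finite, $i$ is locally constant on $O_1$, and $i_c$ is locally constant on $O_2$.

For $h\in O_2$, the decomposition $X=\{u_h\}^\perp\oplus\R v$ is orthogonal for the form of $L_h$, and $\langle L_hv,v\rangle=-\lambda'M'/2$. So on $O_1\cap O_2$ we have $i-i_c=1$ if $\lambda'M'>0$, and $i-i_c=0$ if $\lambda'M'<0$.

Choose any continuous determination $\omega$ of the angle. The function $i-\lceil\frac12-\frac\omega\pi\rceil$ is locally constant on $O_1$, and $i_c-\lceil-\frac\omega\pi\rceil$ is locally constant on $O_2$. By the previous paragraph they agree on $O_1\cap O_2$. Together they define one integer constant on $(0,\infty)$. Adding a multiple of $\pi$ to $\omega$ makes this constant zero.
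\end{proof}

\section{Disconnected sets of positive solutions when $N\ge4$}\label{s6}

In this section we consider \eqref{aut} with $N\ge4$, and we fix $1<q<\frac N{N-2}$. A radial solution to $-\Delta u=F(r)$ on $[r_0,\infty)$ satisfies
\begin{equation}\label{vc}
u(r)=P+Sr^{2-N}-\int_{r_0}^r\Gamma(r,t)F(t)\,dt,\qquad \Gamma(r,t)=\frac t{N-2}\Big(1-\frac{t^{N-2}}{r^{N-2}}\Big),
\end{equation}
where
\begin{equation}\label{PS}
P=u(r_0)+\frac{r_0u'(r_0)}{N-2},\qquad S=-\frac{r_0^{N-1}u'(r_0)}{N-2}.
\end{equation}

\subsection{The profile of the peak}

For $k>0$ let $\gamma(s)=s_+^q+k(s-1)_+^q$. Let $U=U(\cdot\,;\eta)$ be the radial solution to $-\Delta U=\gamma(U)$ with $U(0)=\eta>0$. It decreases, and by Proposition \ref{known}-(iii) it has a zero. Beyond this zero it is harmonic, so
\[
U=e(\eta)+Q(\eta)r^{2-N},\qquad e(\eta)<0<Q(\eta),
\]
with $e$ and $Q$ of class $C^1$. Put $\psi=\partial_\eta U$.

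\begin{lemma}\label{peak}
There are $k>0$ and a compact interval $I\subset(0,\infty)$ with the following properties. Let $b=-\min_Ie>0$ and $B=\{\eta\in I:e(\eta)=-b\}$. Then $B$ does not meet $\partial I$, and for $\eta\in B$ the function $\psi$ has exactly one zero and
\begin{equation}\label{orth}
\int_0^\infty\psi\,\gamma(U)\,r^{N-1}dr=0 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, the radial solution to $-\Delta Y=Y_+^q$ with $Y(0)=\eta$ tends to $-c_0\eta$ at infinity, for some $c_0>0$. In particular $e(\eta)=-c_0\eta$ for $\eta\le1$.

Let $\bar\eta=1+\frac1{2c_0}$ and let $k\to\infty$. The function $U(r/\sqrt k\,;\bar\eta)-1$ converges in $C^1_{loc}$ to the solution $Y$ of height $\frac1{2c_0}$, whose limit at infinity is $-\frac12$. So there are $r_k\to0$ with $U(r_k;\bar\eta)\to\frac12$ and $r_kU'(r_k;\bar\eta)\to0$. For $r\ge r_k$ we have $\gamma(U)=U_+^q$. By \eqref{vc} and Gronwall's inequality, $U(\cdot\,;\bar\eta)\to U(\cdot\,;\frac12)$ locally uniformly on $(0,\infty)$. Hence $e(\bar\eta)\to-c_0/2$. We fix $k$ such that $e(\bar\eta)>e(1)$. Then
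\[
\eta_0=\inf\{\eta:e'(\eta)>0\}\in[1,\bar\eta).
\]

Fix $R_0$ such that $U(R_0;\eta)<0$ for all $\eta\in[\frac12,\bar\eta]$. Define a continuous angle $\vartheta(r,\eta)$ by
\[
\Big(\psi,\ \psi+\frac{r\psi'}{N-2}\Big)=\varrho\,(\sin\vartheta,\cos\vartheta),\qquad\varrho>0,\quad\vartheta(0,\eta)=\frac\pi4 .
\]
As $r$ increases, $\vartheta$ crosses the multiples of $\pi$ only upwards. With $\Theta(\eta)=\vartheta(R_0,\eta)$, the function $\psi$ therefore has $\lfloor\Theta/\pi\rfloor$ zeros in $(0,R_0]$. Moreover $e'$ has the sign of $\cos\Theta$.

For $\eta=\frac12$, the function $\psi$ is a multiple of $U+\frac{q-1}2rU'$. While $U>0$, the Pohozaev identity reads
\[
r^{N-1}U^2\Big(\frac{-rU'}U\Big)'=\frac{q-1}{q+1}r^NU^{q+1}+\Big(\frac{2N}{q+1}-N+2\Big)\int_0^rU^{q+1}t^{N-1}dt>0 .
\]
So $\psi$ has exactly one zero. As $e'(\frac12)<0$, we get $\Theta(\frac12)\in(\pi,\frac{3\pi}2)$. Since $e'\le0$ on $[\frac12,\eta_0]$, continuity gives $\Theta\le\frac{3\pi}2$ there. Choose $\eta_1\in(\eta_0,\bar\eta)$ with $e'(\eta_1)>0$, so close to $\eta_0$ that $\Theta<2\pi$ on $I=[\frac12,\eta_1]$. Then $B$ does not meet $\partial I$.

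Let $\eta\in B$. Then $e'(\eta)=0$, so $\psi$ is a non-zero multiple of $r^{2-N}$ for $r\ge R_0$. It has at most one zero in total. With $L_0=-\Delta-\gamma'(U)$ we have $L_0\psi=0$ and $L_0(rU')=2\gamma(U)$. Both $\psi$ and $rU'$ are multiples of $r^{2-N}$ for $r\ge R_0$, so \eqref{wr} for $L_0$ gives \eqref{orth}. In particular $\psi$ changes sign.
\end{proof}

We keep $k$, $I$, $b$, $B$ and $R_0$ from this proof. Note that $U+b>0$ for $\eta\in I$. Let $Z$ be the radial solution to $L_0Z=U+b$ with $Z(0)=0$, and set $\zeta(\eta)=Z(R_0)+\frac{R_0Z'(R_0)}{N-2}$. Define continuous functions on $I$ by
\[
j=\frac{Q\,R_0^{4-N}}{(N-2)(N-4)},\quad\chi=j-\zeta\quad\text{if }N\ge5,\qquad\qquad j=\chi=\frac Q2\quad\text{if }N=4 .
\]

\begin{lemma}\label{chi}
We have $\chi>0$ on $B$.
\end{lemma}

\begin{proof}
Only the case $N\ge5$ needs a proof. Let $\eta\in B$, and let $\hat\psi$ be the multiple of $\psi$ which equals $r^{2-N}$ for $r\ge R_0$. In that range $-\Delta Z=Qr^{2-N}$, so $Z+\frac{rZ'}{N-2}\to\zeta-j$ as $r\to\infty$. Applying \eqref{wr} to $\hat\psi$ and $Z$, we find
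\[
(N-2)\chi=\int_0^\infty\hat\psi\,(U+b)\,r^{N-1}dr .
\]
The function $\hat\psi$ is negative before its zero and positive after it. The ratio $\gamma(U)/(U+b)$ is non-increasing in $r$ and is not constant. Let $\theta\ge0$ be its value at the zero of $\hat\psi$. By \eqref{orth},
\[
\theta(N-2)\chi=\int_0^\infty\hat\psi\,\big(\theta(U+b)-\gamma(U)\big)r^{N-1}dr>0 .\qedhere
\]
\end{proof}

\subsection{The nonlinearity}

Choose an odd function $g_0\in C^1(\R)$ such that $g_0(s)=s^q$ for small $s>0$, $g_0(s)=s$ for $s\ge2$, and $g_0(s)/s$ is non-decreasing for $s>0$. For $\xi\in\R$ and $0\le\lambda\le\frac12$, let $w_{\xi,\lambda}$ be the radial solution to
\begin{equation}\label{outer}
-\Delta w=g_0(w)-\lambda w
\end{equation}
with $w(0)=\xi$. The radial solution to $-\Delta y=(1-\lambda)y$ with $y(0)=1$ changes sign, and it is the limit of $w_{\xi,\lambda}/\xi$ as $\xi\to\infty$. We can thus fix $0<\xi_1<\xi_2$ such that
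\begin{equation}\label{xi}
g_0(\xi_1)<\tfrac14\xi_1,\qquad w_{\xi,1/2}\ \text{ changes sign for all }\xi\ge\xi_2 .
\end{equation}
Let $\eta^*$ maximize $\chi$ on $B$, and put $\chi^*=\chi(\eta^*)$. By Lemma \ref{chi} there are $\sigma,\kappa>0$ such that
\begin{equation}\label{const}
\kappa-\tfrac34\sigma\chi^*=\xi_1,\qquad\kappa-\tfrac12\sigma\chi^*=\xi_2 .
\end{equation}
For small $\eps>0$, let $\Lambda=\sigma\eps^{-2}$ if $N\ge5$, and $\Lambda=\sigma\eps^{-2}|\log\eps|^{-1}$ if $N=4$. We define
\begin{equation}\label{gdef}
g(s)=g_0(s)+\frac\Lambda{\eps^2}\,\gamma\Big(\frac{s-\kappa}\Lambda-b\Big),\qquad s\ge0 .
\end{equation}
The second term is convex and vanishes for $s\le\kappa+\Lambda b$. So (G1) and (G4) hold, and (G2) holds with $\alpha=\beta=q+1$. Condition (G3) follows from Proposition \ref{known}-(iii). We look at the heights
\[
h_\eps(\eta)=\kappa+\Lambda(b+\eta),\qquad\eta\in I .
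\]

\begin{lemma}\label{rect}
For $\eps$ small enough the following holds.
\begin{itemize}
\item[(i)] $\rho(h_\eps(\eta),\lambda)<\infty$ for all $(\eta,\lambda)$ on the boundary of $I\times[0,\frac12]$.
\item[(ii)] The solution $u(\cdot\,;h_\eps(\eta^*),\frac14)$ has a critical point $r>0$ and is positive on $[0,r]$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the peak.} Let $u=u(\cdot\,;h_\eps(\eta),\lambda)$ with $(\eta,\lambda)\in I\times[0,\frac12]$. Write $u(r)=\kappa+\Lambda(b+U_\eps(r/\eps))$. As long as $u\ge2$,
\[
-\Delta U_\eps=\gamma(U_\eps)+\eps^2(1-\lambda)\big(U_\eps+b+\kappa/\Lambda\big),\qquad U_\eps(0)=\eta .
\]
The function $U+b$ is bounded away from zero on $[0,R_0]$. Hence, uniformly in $(\eta,\lambda)$,
\[
U_\eps=U+\eps^2(1-\lambda)Z+o(\eps^2)\quad\text{in }C^1([0,R_0]).
\]
At $r_0=\eps R_0$ we thus have $0<u<\kappa+\Lambda b$ and $u'<0$. The numbers in \eqref{PS} are
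\begin{equation}\label{PSeps}
\begin{aligned}
P&=\kappa+\Lambda\big(b+e(\eta)\big)+\Lambda\eps^2\big((1-\lambda)\zeta(\eta)+o(1)\big),\\
S&=\Lambda\eps^{N-2}\big(Q(\eta)+o(1)\big).
\end{aligned}
\end{equation}
Since $N\ge4$, we have $S\to0$ as $\eps\to0$.

\emph{Step 2: the outer region.} Let $\hat u$ solve \eqref{outer} on $[r_0,\infty)$, with the same data as $u$ at $r_0$. Then $u=\hat u$ as long as $\hat u$ is positive and decreasing. By \eqref{vc}, the function $y=\hat u-Sr^{2-N}$ satisfies
\begin{equation}\label{y}
y(r)=P-(1-\lambda)J_\eps(r)-\int_{r_0}^r\Gamma(r,t)\big[(1-\lambda)y+g_0(\hat u)-\hat u\big]dt,
\end{equation}
where $J_\eps(r)=S\int_{r_0}^r\Gamma(r,t)t^{2-N}dt$. The function $J_\eps$ is non-negative and non-decreasing. By \eqref{PSeps} and the choice of $\Lambda$,
\[
J_\eps(r)=\sigma j(\eta)+o(1)\qquad\text{for each fixed }r>0 .
\]
The function $g_0(s)-s$ is bounded. So Gronwall's inequality gives $|y|\le C_T(1+|P|)$ on $[r_0,T]$, for every $T$.

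Consider any sequence $\eps_n\to0$, $(\eta_n,\lambda_n)\to(\eta,\lambda)$. Along a subsequence, $\Lambda_n(b+e(\eta_n))$ tends to some $d\in[0,\infty]$. We pass to the limit in \eqref{y} by the Arzel\`a--Ascoli theorem and dominated convergence. Locally uniformly on $(0,\infty)$, this gives the following alternative.
\begin{itemize}
\item[(a)] If $d=\infty$, then $\hat u_n/P_n$ converges to the radial solution to $-\Delta y=(1-\lambda)y$ with $y(0)=1$.
\item[(b)] If $d<\infty$, then $\eta\in B$ and $\hat u_n\to w_{\xi,\lambda}$, where $\xi=\kappa+d-(1-\lambda)\sigma\chi(\eta)$.
\end{itemize}

\emph{Step 3: proof of (i).} On the side $\lambda=0$, the claim is (G3). Suppose that it fails along a sequence on the other three sides. If $\eta\in\partial I$, we are in case (a). If $\lambda=\frac12$, we are either in case (a), or in case (b) with $\xi\ge\xi_2$ by \eqref{const}. In view of \eqref{xi}, $\hat u_n$ changes sign for large $n$ in every case. The energy argument of Lemma \ref{shoot}, applied to \eqref{outer}, shows that $\hat u_n$ decreases up to its first zero. So $u_n=\hat u_n$ up to that zero, a contradiction.

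\emph{Step 4: proof of (ii).} For $(\eta,\lambda)=(\eta^*,\frac14)$ we are in case (b) with $d=0$ and $\xi=\xi_1$. By \eqref{xi}, $w_{\xi_1,1/4}$ is strictly increasing near $0$. For a small fixed $r_1$ and all small $\eps$ we thus have $\hat u(r_1)>\hat u(r_1/2)$. Also, by \eqref{y},
\[
\hat u\ge y\ge P-\tfrac34J_\eps(r_1)-Cr_1^2\ge\tfrac12\xi_1\qquad\text{on }[r_0,r_1].
\]
So $\hat u'$ has a first zero in $(r_0,r_1)$, and $u=\hat u>0$ up to that point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $\eps$ as in Lemma \ref{rect}, let $g$ be given by \eqref{gdef}, and put $h^*=h_\eps(\eta^*)$. By Lemma \ref{rect}-(ii) and Lemma \ref{shoot}-(i), $\rho(h^*,\frac14)=\infty$, and the corresponding solution does not belong to $\cS$. On the other hand, $\rho(h^*,0)$ and $\rho(h^*,\frac12)$ are finite.

Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest $\lambda\in[0,\frac12]$ with $\rho(h^*,\lambda)=\infty$. By Lemma \ref{shoot}-(iii), both give elements of $\cS$ of height $h^*$. Hence $0<\lambda_-<\frac14<\lambda_+<\frac12$, and (i) is proved.

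Let $\cS_0$ be the set of $(\lambda,u)\in\cS$ such that $(u(0),\lambda)$ lies in the rectangle $h_\eps(I)\times[0,\frac12]$. It is not empty, by (i). As $g$ has subcritical growth, elliptic estimates show that $u(0)$ is continuous on $\cS$ for the topology of $\R\times H^1(\R^N)$. By Lemma \ref{rect}-(i), $\rho$ is finite in a neighborhood of the boundary of the rectangle. So $\cS_0$ is open and closed in $\cS$, and its frequencies lie in a compact subset of $(0,\frac12)$. Finally $\cS_0\ne\cS$, because \eqref{aut} has a positive solution for every $\lambda>0$ by \cite{BL}.
\end{proof}

\section{Application to positive normalized solutions}\label{s7}

\begin{proof}[Proof of Theorem \ref{normalized}]
By Remark \ref{rem}-(iii) and Theorem \ref{main}, the positive solutions to \eqref{aut}--\eqref{mass} correspond one-to-one to the roots $h\in(0,\infty)$ of $M(h)=a$. The function $M$ is of class $C^1$, so its range is an interval.

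Since $u_h''(0)<0$, we have $0<\lambda(h)<g(h)/h$. Thus $\lambda(h)\to0$ as $h\to0$. By Proposition \ref{known}-(i), $\lambda(h)\to\infty$ as $h\to\infty$. Proposition \ref{known}-(ii) then shows that $M$ extends to a continuous map from $[0,\infty]$ to $[0,\infty]$, with $M(0)=a_0$ and $M(\infty)=a_\infty$.

{\bf(i)} The numbers $\underline a$ and $\overline a$ are the minimum and the maximum of this extension. If $\overline a>\max\{a_0,a_\infty\}$, then $\overline a=M(\bar h)$ for some $\bar h\in(0,\infty)$. Every $a$ strictly between $\max\{a_0,a_\infty\}$ and $\overline a$ is then attained both in $(0,\bar h)$ and in $(\bar h,\infty)$. The argument for $\underline a$ is the same.

{\bf(ii)} In the first case $a_0=a_\infty=0$, and we apply (i) with $a^*=\overline a$. In the second case $a_0=a_\infty=\infty$, and we take $a^*=\underline a$.

{\bf(iii)} Let $\mathcal E\subset[0,\infty]$ consist of $a_0$, $a_\infty$ and the critical values of $M$. This set is closed, and it has measure zero by Sard's theorem. For $a\notin\mathcal E$, the set $M^{-1}(a)$ is a compact subset of $(0,\infty)$ on which $M'\ne0$. It is therefore finite, and the non-degeneracy follows from Theorem \ref{index}.
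\end{proof}

\end{document}
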